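\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}

\title[The existence criterion for monads]{A short proof of the existence criterion for monads on projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Marchesi, Macias Marques and Soares that determines the integers $a$, $b$, $c$ for which a projective variety $X$ carries a monad
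\[
0\to (L^\vee)^a\to \OO_X^{\,b}\to L^c\to 0.
\]
Necessity of the conditions comes from computing one cohomology group with a Koszul complex. Sufficiency comes from counting pairs of binary forms with a common factor. Fl\o ystad's theorem on projective space is not used, and is recovered as a special case. The proof is valid in every characteristic, and the arithmetically Cohen--Macaulay hypothesis turns out to be superfluous.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a line bundle on a projective variety $X$ of dimension $n$. A (linear) \emph{monad} on $X$ is a complex
\begin{equation}\label{M}\tag{M}
0\longrightarrow (L^\vee)^a\xrightarrow{\ f\ }\OO_X^{\,b}\xrightarrow{\ g\ }L^c\longrightarrow 0
\end{equation}
that is exact, as a complex of sheaves, except possibly in the middle. The exponents denote direct sums. Its cohomology sheaf $\ker g/\im f$ has rank $r=b-a-c$.

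The question of which triples $(a,b,c)$ occur was answered for $\PP^n$ by Fl\o ystad \cite{Flo00}. His criterion was carried over to smooth quadrics by Costa and Mir\'o-Roig \cite{CMR09}, and other hypersurfaces were treated by Jardim \cite{Jar07}. The main theorem of Marchesi, Macias Marques and Soares \cite[Theorem 3.3]{MMS18} gives the same criterion whenever a base-point-free system of sections of $L$ maps $X$ onto an arithmetically Cohen--Macaulay (ACM) variety $X'$.

The proof in \cite{MMS18} follows that of \cite{Flo00}, and we know of no other. For necessity, one restricts $g$ to a general subbundle on which it degenerates at finitely many points, and compares the Fitting ideals of two cokernels. This uses the annihilator theorem of Buchsbaum and Eisenbud \cite{BE77}, the Cohen--Macaulay property of determinantal rings, and a saturation argument. For sufficiency, one needs an inductive rank computation and a sequence of flattening stratifications \cite[Lemmas 2 and 3]{Flo00}, and then a cone construction to pass from $\PP^n$ to $X'$.

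Here we prove the theorem without any of these steps. For necessity (Lemma \ref{necessity}), we observe that the determinant of $f$ gives a non-zero map from $\bigwedge^r\ker g$ to $L^{\otimes(a-c)}$. If $r<n$ and $a<c$, the Koszul resolution of $\bigwedge^r\ker g$ is too short for such a map to exist. For sufficiency (Lemma \ref{existence}), we read Fl\o ystad's matrices as multiplication by two binary forms. The corank is then the degree of a greatest common divisor, and a dimension count on $X$ finishes the proof. These two lemmas replace the whole argument of \cite{Flo00} and \cite{MMS18} for the criterion. One more observation removes the ACM hypothesis: in characteristic $p$, raising the entries of a monad to the $p$-th power gives a monad for $L^{\otimes p}$ with the same $a$, $b$, $c$ (Theorem \ref{main}).

Several ingredients are borrowed. The matrices, the restriction to a general subbundle, and the dualisation in Lemma \ref{existence} are those of \cite{Flo00}; the matrices also occur in \cite{AO94}. The link between corank and common factors is classical for Sylvester's matrix. Resolutions of exterior powers are a familiar tool for proving stability \cite{BS92,AO94}. The closest precedent for Lemma \ref{necessity} is the work of Jardim and Mir\'o-Roig \cite{JMR08}, who combine the sequence \eqref{koszul} below with Kodaira vanishing to prove semistability of instanton bundles. Replacing Kodaira vanishing by Frobenius and Serre vanishing is also standard; see Arapura \cite[\S\S1--2]{Ara04}.

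\section{Monads over projective varieties}

We fix the setting, recall the statement to be proved, and collect three standard facts.

\begin{notation}\label{setting}
Varieties are integral and defined over an algebraically closed field $k$. Throughout, $X$ is a projective variety of dimension $n\ge1$ and $L$ is a line bundle on $X$. We let $V\subseteq H^0(L)$ be a base-point-free linear system such that the image $X'$ of $X\to\PP(V)$ has dimension $n$. The integers $a$, $b$, $c$ satisfy $a,b\ge0$ and $c\ge1$, and $r=b-a-c$. For a sheaf $\mathcal F$ we write $\mathcal F(j)=\mathcal F\otimes L^{\otimes j}$. A set of negative dimension is empty.
\end{notation}

Given a monad \eqref{M}, put $K=\ker g$. This is a vector bundle of rank $a+r$ with determinant $\OO_X(-c)$, and $r\ge0$ because $f$ is injective. Let $D(f)$ be the set of points where the matrix $f$ has rank less than $a$. Since $f$ factors through $K$, every component of $D(f)$ has codimension at most $r+1$ \cite[Theorem 14.4]{Ful98}.

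\begin{definition}
The map $f$ \emph{degenerates in expected codimension} if $D(f)$ is empty or of pure codimension $r+1$. Equivalently, $\dim D(f)\le n-r-1$.
\end{definition}

The two numerical conditions are
\begin{enumerate}
\item[(i)] $b\ge a+c$ and $b\ge 2c+n-1$;
\item[(ii)] $b\ge a+c+n$.
\end{enumerate}
Theorem 3.3 of \cite{MMS18} asserts, for $X'$ ACM, that a monad \eqref{M} exists exactly when (i) or (ii) holds. It adds that $f$ may be taken to degenerate in expected codimension, and the entries of $g$ to span a subspace of $V$ of dimension $\min(b-2c+2,\dim V)$. The assumptions $\dim X'=n$ and $c\ge1$ are tacit there, and the last clause applies only in case (i). Example \ref{conventions} shows that the statement has to be read in this way.

\subsection*{Duality}
The variety $X$, whether or not it is Cohen--Macaulay, has a dualising sheaf $\omega$. This is a coherent sheaf, invertible on the smooth locus, such that
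\begin{equation}\label{duality}
\Hom(\mathcal F,\omega)\cong H^n(X,\mathcal F)^*
\end{equation}
for every coherent sheaf $\mathcal F$ \cite[III.7.5 and III.7.11]{Har77}.

\subsection*{The Koszul complex}
An exact sequence of vector bundles $0\to K\to B\to C\to0$ gives, for each $r\ge0$, an exact sequence
\begin{equation}\label{koszul}
\textstyle 0\to\bigwedge^rK\to\bigwedge^rB\to\bigwedge^{r-1}B\otimes C\to\cdots\to\Sym^rC\to0.
\end{equation}
This holds in any characteristic. Indeed, locally $B=K\oplus C$, so the complex $\bigwedge B\otimes\Sym C$ is the tensor product of $\bigwedge K$ with the Koszul complex on the variables of the polynomial ring $\Sym C$. Its homology is therefore $\bigwedge K$, and \eqref{koszul} is the part of degree $r$.

\subsection*{General sections}
We use the following form of the usual dimension count.

\begin{lemma}\label{general}
Let $M$ be a line bundle on an algebraic set $Y$, generated by a finite-dimensional space of sections $W$. Let $\Sigma\subseteq k^\nu$ be a closed cone of codimension at least $d$. For general $w\in W^\nu$, the set $\{y\in Y: w(y)\in\Sigma\}$ has dimension at most $\dim Y-d$.
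\end{lemma}

\begin{proof}
Evaluation at any point of $Y$ is a linear surjection $W^\nu\to k^\nu$, well defined up to a scalar. So the pairs $(y,w)$ with $w(y)\in\Sigma$ form a closed set of dimension at most $\dim Y+\dim W^\nu-d$. Take its general fibre over $W^\nu$.
\end{proof}

\section{Existence of monads over projective varieties}

We first construct the monads, and then show that no other triples occur.

\begin{lemma}\label{existence}
If \textup{(i)} or \textup{(ii)} holds, there is a monad \eqref{M} with entries in $V$ such that $f$ degenerates in expected codimension. The entries of $g$ span a space of dimension $\min(b-2c+2,\dim V)$ if \textup{(i)} holds, and of dimension $n+1$ otherwise.
\end{lemma}

\begin{proof}
Assume (i), allowing $c=0$ for the moment. Put $m=b-2c\ge n-1$, and write $m=s+t$ with $0\le s\le t\le s+1$. For $j\ge-1$, let $S_j$ be the $(j+1)$-dimensional space of binary forms of degree $j$. A pair $(u,v)\in S_s\oplus S_t=k^{m+2}$ defines a complex
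\[
S_{c-1}\xrightarrow{\ \alpha\ }S_{c+s-1}\oplus S_{c+t-1}\xrightarrow{\ \beta\ }S_{c+m-1},
\]
where $\alpha(z)=(uz,vz)$ and $\beta(z_1,z_2)=vz_1-uz_2$. Its terms have dimensions $c$, $b$ and $b-c$.

Suppose that $(u,v)\ne0$ and that $h=\gcd(u,v)$ has degree $d$. Then $\alpha$ is injective, and $\ker\beta=(u/h,v/h)\,S_{c+d-1}$ has dimension $c+d$. Hence
\begin{equation}\label{corank}
\dim\coker\beta=d.
\end{equation}
Such a pair is given by $h$, with first non-zero coefficient $1$, and by an element of $S_{s-d}\oplus S_{t-d}$. As $d\le t\le s+1$, these data depend on
\[
d+(s-d+1)+(t-d+1)=m+2-d
\]
parameters. So the pairs with a given $d$ lie in a closed cone $\Sigma_d\subseteq k^{m+2}$ of codimension at least $d$.

Now take the $m+2$ coefficients of $u$ and $v$ to be general elements of $V$. The transposes of $\beta$ and $\alpha$ form a complex
\[
(L^\vee)^{b-c}\xrightarrow{\ F\ }\OO_X^{\,b}\xrightarrow{\ g\ }L^c.
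\]
If $c\ge1$, the non-zero entries of $g$ are these coefficients, so they span a space of dimension $\min(m+2,\dim V)$. Apply Lemma \ref{general} to the cones $\{0\}$ and $\Sigma_d$. Since $m+2>n$, the pair $(u,v)$ vanishes nowhere on $X$, so $g$ is surjective. By \eqref{corank}, the points $x$ with $\dim\ker F(x)=d$ form a set of dimension at most $n-d$. As $(n-d)+(d-1)=n-1$, the closed set
\[
I=\{(x,[\lambda])\in X\times\PP^{b-c-1}: F(x)\lambda=0\}
\]
has dimension at most $n-1$.

Let $A\subseteq k^{b-c}$ be the $a$-dimensional subspace defined by $r$ general linear forms, and let $f$ be the restriction of $F$ to $A\otimes L^\vee$. These forms cut out a subset of $I$ of dimension at most $n-1-r$, again by Lemma \ref{general}, and its image in $X$ is $D(f)$. Thus $\dim D(f)\le n-r-1$. In particular $f$ is injective, and we have the required monad.

If (ii) holds and (i) does not, then $a+c+n\le b<2c+n-1$. So $a<c$, and the triple $(c,b,a)$ satisfies (i). Apply the construction to this triple, with $V$ replaced by a general $(n+1)$-dimensional subspace $V_0$, which is still base-point-free. Since $r\ge n$, both maps have maximal rank at every point. The dual complex is then a monad \eqref{M} with $D(f)=\emptyset$. The entries of its map $g$ have no common zero, whereas any $n$ elements of $V$ have one because $\dim X'=n$. Hence these entries span $V_0$.
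\end{proof}

\begin{lemma}\label{necessity}
Suppose that
\begin{equation}\label{vanishing}
H^i\big(X,\omega(j)\big)=0\qquad\text{for all } i,j\ge1.
\end{equation}
If a monad \eqref{M} exists, then \textup{(i)} or \textup{(ii)} holds.
\end{lemma}

\begin{proof}
We know that $b\ge a+c$. Assume that (ii) fails, that is, $r\le n-1$. We must show that $b\ge2c+n-1$. Deleting a column of $f$ gives a monad with the same $b$ and $c$, lowers $a$ by one, and raises $r$ by one. So we may assume that either $r=n-1$, or $a=0$ and $r<n-1$. It now suffices to prove that $a\ge c$: this excludes $a=0$, and gives $b=a+c+r\ge 2c+n-1$.

The exterior product with $\bigwedge^af\colon\OO_X(-a)\to\bigwedge^aK$ defines a map
\[
\textstyle\big(\bigwedge^rK\big)(-a)\longrightarrow\bigwedge^{a+r}K=\OO_X(-c),
\]
which is surjective on the dense open set $X\setminus D(f)$. Tensoring with $\omega(c)$ gives a non-zero map from $\mathcal F=\bigwedge^rK\otimes\omega(c-a)$ to $\omega$. By \eqref{duality}, $H^n(X,\mathcal F)\neq0$.

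Now take \eqref{koszul} with $B=\OO_X^{\,b}$ and $C=\OO_X(1)^c$. It is locally split, so tensoring with $\omega(c-a)$ gives an exact sequence
\[
0\to\mathcal F\to\mathcal G^0\to\cdots\to\mathcal G^r\to0,
\]
where $\mathcal G^i$ is a direct sum of copies of $\omega(c-a+i)$. If $a<c$, then by \eqref{vanishing} this is an acyclic resolution of length $r<n$. Hence $H^n(X,\mathcal F)=0$, a contradiction.
\end{proof}

\begin{remark}
An ACM variety with $L=\OO(1)$ satisfies \eqref{vanishing}, since $H^i(\omega(j))$ is Serre dual to $H^{n-i}(\OO(-j))=0$. So the two lemmas already give everything that the proof of \cite[Theorem 3.3]{MMS18} establishes, namely existence on $X$ and necessity for monads on $X'$.

The statement of that theorem asks for more. The entries of a monad on $X$ need not lie in $V$, so the monad need not come from $X'$. In fact $n+1$ general elements of $V$ always map $X$ onto the ACM variety $\PP^n$, so the ACM hypothesis places no restriction on $(X,L)$. The reductions in the next proof are needed only for this additional generality.
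\end{remark}

We can now prove the full statement. It contains both Theorem 3.3 of \cite{MMS18} and Theorem 3.4 of that paper, where $X'$ is instead assumed to be linearly normal and to lie on no quadric.

\begin{theorem}\label{main}
Let $X$ be a projective variety of dimension $n\ge1$, let $L$ be a line bundle on $X$, and let $V\subseteq H^0(L)$ be a base-point-free linear system mapping $X$ onto a variety of dimension $n$. Let $a,b\ge0$ and $c\ge1$. A monad
\[
0\longrightarrow (L^\vee)^a\xrightarrow{\ f\ }\OO_X^{\,b}\xrightarrow{\ g\ }L^c\longrightarrow 0
\]
exists if and only if
\begin{enumerate}
\item[(i)] $b\ge a+c$ and $b\ge 2c+n-1$, or
\item[(ii)] $b\ge a+c+n$.
\end{enumerate}
In that case it can be chosen so that $f$ degenerates in expected codimension $b-a-c+1$, and so that the entries of $g$ span a subspace of $V$ of dimension $\min(b-2c+2,\dim V)$ if \textup{(i)} holds, and $n+1$ otherwise.
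\end{theorem}

\begin{proof}
By Lemma \ref{existence}, only necessity remains. Given a monad, we change $X$, $k$ and $L$ in turn, keeping $n$, $a$, $b$ and $c$ fixed, until Lemma \ref{necessity} applies. Note that two matrices $f$ and $g$ form a monad exactly when $gf$ vanishes at every point, $g$ has rank $c$ at every point, and $f$ has rank $a$ at some point.

\smallskip
\emph{We may assume that $X\subseteq\PP^N$ and $L=\OO_X(1)$.}
Replace $X$ by its image under the complete linear system $H^0(L)$. This image has dimension $n$, because it projects onto $X'$. The entries of $f$ and $g$ become linear forms, and the three pointwise conditions are unchanged.

\smallskip
\emph{We may assume that $k$ has characteristic $p>0$.}
Suppose that the characteristic is zero, and fix generators of the homogeneous ideal of $X$. The three conditions are certified by finitely many data:
\begin{itemize}
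\item expressions for the entries of $gf$ in terms of the generators;
\item expressions for a power of each coordinate in terms of the generators and the $c\times c$ minors of $g$;
\item a point $x\in X$ with one coordinate equal to $1$, and the inverse of an $a\times a$ minor of $f(x)$.
\end{itemize}
Choose a finitely generated subring $R\subset k$ over which the generators, $f$, $g$ and these data are defined. The generators define a projective $R$-scheme whose geometric generic fibre is integral of dimension $n$. The same then holds for the geometric fibres over a dense open subset of $\operatorname{Spec}R$ \cite[9.2.6 and 9.7.7]{EGA}. A closed point of this subset has finite residue field. Reducing the data shows that $f$ and $g$ form a monad on the geometric fibre over that point.

\smallskip
\emph{We may assume \eqref{vanishing}.}
By Serre's vanishing theorem \cite[III.5.2]{Har77}, there is a power $q$ of $p$ such that $H^i(X,\omega(j))=0$ for all $i\ge1$ and $j\ge q$. Raise every entry of $f$ and $g$ to the $q$-th power. Since $z\mapsto z^q$ is a ring homomorphism, the entries of $gf$ and the minors of $f$ and $g$ are also raised to the $q$-th power. We thus obtain a monad for the line bundle $L^{\otimes q}$, which satisfies \eqref{vanishing}. Lemma \ref{necessity} now gives (i) or (ii).
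\end{proof}

\begin{example}\label{conventions}
The three points that we made explicit in the statement of \cite[Theorem 3.3]{MMS18} are all forced.
\begin{enumerate}
\item One needs $\dim X'=n$. Let $X=\PP^1\times\PP^1$ and $L=\OO(1,0)$, so that $X'=\PP^1$ is ACM. The Euler sequence of $\PP^1$ pulls back to a monad with $(a,b,c)=(1,2,1)$, and this triple satisfies neither condition for $n=2$.
\item One needs $c\ge1$. A non-zero linear form on $\PP^3$ gives a monad with $(a,b,c)=(1,1,0)$, which satisfies neither condition.
\item The value $\min(b-2c+2,\dim V)$ cannot be attained when (ii) holds and (i) fails. In that case $b-2c+2\le n$. But the entries of $g$ have no common zero, so if they lie in $V$ they span a space of dimension at least $n+1$. The value in Theorem \ref{main} is therefore the least possible.
\end{enumerate}
\end{example}

\end{document}
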